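\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}_{\mu}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mincut}{Mincut}
\DeclareMathOperator{\Capflow}{Capflow}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Divc}{div}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Capacitive flows on a 2D random net via Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the bonds of $\Z^2$ carry independent random capacities, and let $A$ be a
bounded convex set. Garet proved that the maximal flow from $nA$ to infinity,
divided by $n$, converges almost surely to the perimeter of $A$ in the norm of
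first-passage percolation, with exponential bounds on the deviations. We give a
short proof. By a discrete form of Cauchy's perimeter formula, the cost of a
circuit can be bounded below by looking at a fixed number of its extreme points.
The almost sure convergence then follows from the shape theorem and the ergodic
theorem, and needs no exponential moment.
\end{abstract}

\maketitle

\section{Introduction}

How much fluid can a network of pipes carry away from a source? By the theorem of
Ford and Fulkerson \cite{FF}, the answer is the total capacity of the cheapest set
of pipes whose removal isolates the source. In a planar network such a set is a
fence around the source. When the capacities are random and the source is large
and convex, one expects the best fence to cost about as much as one that follows
the boundary of the source.

Garet \cite{Garet} proved this on the square lattice. His proof has four
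ingredients: a large deviation estimate for paths confined to cylinders, an
inductive comparison of the perimeters of nested polygons, inner and outer
polygonal approximations of the source, and a count of the places where a fence
may cross a family of half-lines.

The proof given here needs none of these. It rests on Cauchy's observation that the
perimeter of a convex set is an average of its widths. Up to a small error,
finitely many directions suffice. The widths of a fence in these directions are
realized by finitely many of its points, and they are at least those of the
source. So it is enough to estimate passage times between a bounded number of
points, however far the fence wanders.

\section{Notation and results}

\subsection*{Flows}

The bonds $e$ of $\Z^2$ carry independent capacities $t_e$ with common law $m$ on
$[0,+\infty)$. A flow is an antisymmetric function $j$ on the oriented bonds, and
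$\Div j(x)=\sum_{y\sim x}j(x,y)$. For a bounded set $S\subset\R^2$, we write
$\Capflow(S,\infty)$ for the set of flows such that $|j(x,y)|\le t_{\{x,y\}}$ on
every bond and $\Div j=0$ on $\Z^2\setminus S$.

A cutset relative to $S$ is a set $C$ of bonds met by every infinite self-avoiding
path that starts in $S$. Its capacity is $\sum_{e\in C}t_e$, and
$\mincut(S,\infty)$ is the infimum of the capacities of such cutsets.

\subsection*{Links with first-passage percolation}

The word \emph{site} will always mean a vertex of the dual lattice
$\Z^2+(1/2,1/2)$. For a dual path $\gamma$, let $l(\gamma)$ be the sum of the
capacities of the bonds that it crosses. For two sites $x,y$, let $d(x,y)$ be the
infimum of $l(\gamma)$ over the dual paths from $x$ to $y$. We assume throughout
that
\begin{equation}\label{hyp}
m(0)<1/2\qquad\text{and}\qquad \E\bigl[\min(t_1,t_2,t_3,t_4)^2\bigr]<+\infty,
\end{equation}
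where the $t_i$ are independent with law $m$. The shape theorem
\cite{CD,Kesten} then gives a norm $\mu$ on $\R^2$, invariant under quarter turns,
such that for each site $z$,
\begin{equation}\label{shape}
\lim_{y\to\infty}\frac{d(z,y)}{\mu(y-z)}=1\qquad\text{a.s.}
\end{equation}

The use of $d$ to study planar flows goes back to Grimmett and Kesten \cite{GK},
who treated straight rectangles. Rossignol and Th\'eret \cite{RT} treated tilted
ones. For related passages from random interfaces to an anisotropic perimeter, see
Braides and Piatnitski \cite{BP} and Biskup, Louidor, Procaccia and
Rosenthal \cite{BLPR}.

\subsection*{Main results}

Fix a bounded convex set $A\subset\R^2$ with $0$ in its interior. Let
$\partial^*A$ be the set of boundary points with a unique outer normal $\nu_A(x)$,
and put
\[
\I(A)=\int_{\partial^*A}\mu(\nu_A(x))\,d\mathcal H^1(x),\qquad
\W=\{x\in\R^2:\langle x,w\rangle\le\mu(w)\text{ for all }w\}.
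\]
The following are Theorems 2.1 and 2.2 of \cite{Garet}. There, the first one is
also stated under an exponential moment assumption, which implies the moment
condition in \eqref{hyp}.

\begin{thm}\label{main}
Under \eqref{hyp}, almost surely,
\[
\lim_{n\to+\infty}\frac{\mincut(nA,\infty)}{n}=\I(A).
\]
Equivalently, almost surely,
\begin{multline*}
\lim_{n\to+\infty}\frac1n\max\Bigl\{\sum_{x\in nA\cap\Z^2}\Div j(x);\
j\in\Capflow(nA,\infty)\Bigr\}\\
=\sup\Bigl\{\int_A\Divc f\,d\lambda^2;\ f\in C^1_c(\R^2,\W)\Bigr\}.
\end{multline*}
\end{thm}

\begin{thm}\label{expo}
Suppose that $m(0)<1/2$ and $\int e^{cx}\,dm(x)<+\infty$ for some $c>0$. For each
$\eps>0$ there are $C_1,C_2>0$, depending on $\eps$, $m$ and $A$, such that
\[
\forall n\ge1\qquad
\P\Bigl(\frac{\mincut(nA,\infty)}{n\I(A)}\notin(1-\eps,1+\eps)\Bigr)
\le C_1e^{-C_2n}.
\]
\end{thm}

The only probabilistic inputs to Theorem \ref{main} are \eqref{shape} and the
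ergodic theorem. Theorem \ref{expo} uses, as in \cite{Garet}, the classical large
deviation bound for the passage time between two fixed sites.

Section \ref{prelim} contains one probabilistic lemma and one geometric lemma.
Sections \ref{upper} and \ref{lower}, which are deterministic, bound the minimal
cut from above and from below. The theorems are deduced in Section \ref{final},
and Section \ref{persp} discusses the scope of the method.

\section{Preliminary results}\label{prelim}

We write $B(x,r)$ for the closed ball of the norm $\mu$, and we fix $a>0$ with
$B(0,a)\subset A$. By convexity,
\begin{equation}\label{margin}
\lambda A+B(0,\tau a)\subset(\lambda+\tau)A\qquad(\lambda,\tau>0).
\end{equation}

\subsection{First-passage percolation}

Put $D(x,y)=|d(x,y)-\mu(x-y)|$. The next result is needed only for
Theorem \ref{expo}.

\begin{prop}[Large deviations \cite{GK,Tal}]\label{LD}
Under the assumptions of Theorem \ref{expo}, for each $\delta>0$ there are
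$C_3,C_4>0$ such that, for all sites $x,y$,
\[
\P\bigl(D(x,y)>\delta\mu(x-y)\bigr)\le C_3e^{-C_4\mu(x-y)}.
\]
\end{prop}

Grimmett and Kesten treat the coordinate directions. Uniformity in the direction
follows from Talagrand's inequality \cite[Section 8.3]{Tal}, namely
$\P(|d(x,y)-M|\ge u)\le Ce^{-u^2/(C\mu(x-y))}$ for $0\le u\le\mu(x-y)/C$, where
$M$ is a median of $d(x,y)$. Indeed, $M\sim\mu(x-y)$ by \eqref{shape}.

Let $\Delta(r)$ be the maximum of $D(x,y)$ over the sites $x,y\in B(0,r)$. Part (i)
of the next lemma is known: see Ahlberg and Hoffman \cite[Proposition 3.2]{AH},
whose argument we follow.

\begin{lemma}\label{unif}
\textup{(i)} Under \eqref{hyp}, $\Delta(r)/r\to0$ almost surely.

\textup{(ii)} Under the assumptions of Theorem \ref{expo}, for each $\delta>0$ the
probability $\P(\Delta(r)>\delta r)$ decays exponentially in $r$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1/3)$.

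(i) Call a site $z$ good if $D(z,y)\le\delta\mu(y-z)+K$ for all sites $y$. By
\eqref{shape}, we can choose the constant $K$ so that a site is bad with
probability at most $\delta^2/5$. By the ergodic theorem
\cite[Chapter 6]{Krengel}, the proportion of bad sites in $B(0,2r)$ converges
almost surely to this probability. On the other hand, a ball of radius $\delta r$
centered at a site of $B(0,r)$ holds a proportion $\delta^2/4+o(1)$ of the sites of
$B(0,2r)$. So, for large $r$, every site $x\in B(0,r)$ has a good site $z$ with
$\mu(x-z)\le\delta r$. For each site $y\in B(0,r)$, the triangle inequality gives
\[
D(x,y)\le D(z,y)+d(z,x)+\mu(x-z)\le(3\delta r+K)+(2\delta r+K)+\delta r.
\]
Hence $\limsup\Delta(r)/r\le6\delta$, and $\delta$ is arbitrary.

(ii) Apply Proposition \ref{LD} to the $O(r^4)$ pairs of sites of $B(0,2r)$ with
$\mu(x-y)\ge\delta r$. Outside an event of exponentially small probability, they
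all satisfy $D(x,y)\le\delta\mu(x-y)$. If $x,y\in B(0,r)$ and $\mu(x-y)<\delta r$,
pick a site $z$ with $2\delta r\le\mu(z-x)\le3\delta r$, which is possible for
large $r$. Then $d(x,y)\le d(x,z)+d(z,y)\le7(1+\delta)\delta r$. In both cases
$D(x,y)\le10\delta r$ for $x,y\in B(0,r)$, and $\delta$ is arbitrary.
\end{proof}

For $n\ge1$, let $G_n(\delta)$ be the event that $\Delta(r)\le\delta r$ for every
integer $r\ge n$. Taking $r=\lfloor n+\mu(x)+\mu(y)\rfloor$, we see that on
$G_n(\delta)$,
\begin{equation}\label{key}
|d(x,y)-\mu(x-y)|\le\delta\bigl(n+\mu(x)+\mu(y)\bigr)
\qquad\text{for all sites }x,y.
\end{equation}

\subsection{Properties of $\I$}

Let $g$ parametrize $\partial A$ by arc length. Almost everywhere, $g'$ and $\nu_A$
differ by a quarter turn. Therefore $\I(A)=\int\mu(g'(s))\,ds$ is the $\mu$-length
of $\partial A$. In particular, it is positive.

For a bounded set $S$ and a vector $u$, define the width
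$w_S(u)=\sup_{x,y\in S}\langle u,x-y\rangle$. Along a closed curve with range $S$,
the function $\langle u,\cdot\rangle$ travels from its minimum to its maximum and
back. Thus
\begin{equation}\label{var}
\text{the total variation of $\langle u,\cdot\rangle$ along the curve is at least }
2w_S(u).
\end{equation}
Equality holds for the boundary of a convex body, since both trips are then
monotone.

The next lemma is a finite version of Cauchy's formula in a normed plane. It comes
from the classical fact that symmetric planar convex bodies are zonoids
\cite[Section 3.5]{Schneider}, which we reprove in the form needed.

\begin{lemma}\label{cauchy}
For each $\eps\in(0,1/2)$ there are vectors $u_1,\dots,u_k$ such that the
functional $J(S)=2\sum_{j=1}^kw_S(u_j)$ has the following properties:
\begin{itemize}
\item[(a)] $J(A)\ge(1-\eps)\I(A)$;
\item[(b)] $J(\{0,x\})\ge\mu(x)$ for every $x\in\R^2$;
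\item[(c)] $\sum_{i=0}^{N-1}\mu(x_{i+1}-x_i)\ge J(\{x_0,\dots,x_N\})$ whenever
$x_N=x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\W$ is the unit ball of the norm dual to $\mu$, so $w_{\W}=2\mu$. Take a
convex polygon $Q$ with $(1-\eps)\W\subset Q\subset\W$, and let $4u_1,\dots,4u_k$
be its side vectors. The equality case of \eqref{var}, applied to $\partial Q$,
gives $\sum_j|\langle u_j,x\rangle|=w_Q(x)/2$. Hence
\begin{equation}\label{zon}
(1-\eps)\mu(x)\le\sum_{j=1}^k|\langle u_j,x\rangle|\le\mu(x)\qquad(x\in\R^2).
\end{equation}
The left inequality gives (b). It also gives (a), since the equality case of
\eqref{var} for $\partial A$ shows that
$J(A)=\sum_j\int|\langle u_j,g'(s)\rangle|\,ds$. The right inequality, with
\eqref{var} for the closed polygonal line $x_0x_1\cdots x_N$, gives (c).
\end{proof}

By its definition, $J$ is increasing and homogeneous, and $J(\conv S)=J(S)$.

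\section{Upper deviations}\label{upper}

\begin{prop}\label{up}
For each $\eps\in(0,1/2)$ there are deterministic $\delta>0$ and $n_0$ such that,
for $n\ge n_0$, on $G_n(\delta)$,
\[
\mincut(nA,\infty)\le(1+2\eps)\,n\I(A).
\]
\end{prop}

As in \cite{Garet}, we join points placed just outside $nA$ by short paths. Here
the points are so close together that the paths cannot afford to reach $nA$, so no
constraint has to be imposed on them.

\begin{proof}
Put $\eta=\eps a/4$. By \eqref{margin}, the boundary $\Gamma$ of $(1+\eps)A$ lies
at $\mu$-distance at least $4\eta$ from $A$. Cut $\Gamma$ into $N$ arcs of
$\mu$-length at most $\eta$, with successive ends $s_0,s_1,\dots,s_N=s_0$. Let
$z_i$ be a site nearest to $ns_i$, with $z_N=z_0$. Let $\gamma_i$ be a dual path
from $z_i$ to $z_{i+1}$ with $l(\gamma_i)\le d(z_i,z_{i+1})+1$.

Take $\delta\le1/2$ and $n\ge1/\delta$. The constants in $O(\cdot)$ below depend
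only on $A$ and $\mu$. By \eqref{key},
\begin{equation}\label{piece}
l(\gamma_i)\le n\mu(s_{i+1}-s_i)+O(\delta n)\le\eta n+O(\delta n).
\end{equation}
If $x$ is a site of $\gamma_i$, then $d(z_i,x)\le l(\gamma_i)$, so \eqref{key} also
gives
\[
\mu(x-z_i)\le\eta n+O(\delta n)+\delta\mu(x-z_i).
\]
Thus $\mu(x-ns_i)\le2\eta n+O(\delta n)$. For $\delta$ small enough, $\gamma_i$
therefore stays in $B(ns_i,3\eta n)$. This ball is convex, misses $nA$, and
contains the corresponding arc of $n\Gamma$.

Linear interpolation inside these balls deforms the closed path
$\gamma=\gamma_0\gamma_1\cdots\gamma_{N-1}$ into $n\Gamma$ without touching $nA$.
So $\gamma$ winds once around each point of $nA$, and the bonds that it crosses
form a cutset relative to $nA$. Summing \eqref{piece}, we get
\[
\mincut(nA,\infty)\le l(\gamma)\le(1+\eps)\,n\I(A)+O(N\delta n).
\]
Since $N$ does not depend on $\delta$, the result follows for small $\delta$.
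\end{proof}

\section{Lower deviations}\label{lower}

\begin{prop}\label{low}
For each $\eps\in(0,1/2)$ there are deterministic $\delta>0$ and $n_0$ such that,
for $n\ge n_0$, on $G_n(\delta)$,
\[
\mincut(nA,\infty)\ge(1-4\eps)\,n\I(A).
\]
\end{prop}

\begin{proof}
Take $u_1,\dots,u_k$ and $J$ from Lemma \ref{cauchy}, and let $\gamma$ be any dual
circuit surrounding $0$. For each $j$, mark a site of $\gamma$ where
$\langle u_j,\cdot\rangle$ is maximal and one where it is minimal. List the marks,
with repetitions, as $x_0,x_1,\dots,x_{2k}=x_0$ in their order along $\gamma$. By
construction, $J(\{x_0,\dots,x_{2k}\})=J(\gamma)$. Since $0$ and $x_i$ belong to
$\conv\gamma$, property (b) gives $\mu(x_i)\le J(\gamma)$. By \eqref{key} and
property (c),
\begin{equation}\label{circuit}
\begin{split}
l(\gamma)\ge\sum_{i=0}^{2k-1}d(x_i,x_{i+1})
&\ge\sum_{i=0}^{2k-1}\mu(x_{i+1}-x_i)-2k\delta\bigl(n+2J(\gamma)\bigr)\\
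&\ge(1-4k\delta)J(\gamma)-2k\delta n.
\end{split}
\end{equation}

Now let $C$ be a cutset relative to $nA$. Let $U$ be the set of vertices of $\Z^2$
that can be reached from $nA\cap\Z^2$ without using $C$. It is finite, by K\"onig's
lemma, and every bond leaving $U$ belongs to $C$. By planar duality
\cite[Proposition 11.2]{Grimmett}, the connected component of $0$ in $U$ is
surrounded by a dual circuit $\gamma$ that crosses only bonds leaving $U$. In
particular, $l(\gamma)\le\sum_{e\in C}t_e$.

Each bond crossed by $\gamma$ has an end outside $nA$. So, by \eqref{margin},
$\gamma$ misses $(1-\eps)nA$ as soon as $B(0,\eps an)$ contains the Euclidean unit
disc. The set $(1-\eps)nA$ is connected and contains $0$, so it lies inside
$\gamma$, hence in $\conv\gamma$. Property (a) now gives
\[
J(\gamma)\ge(1-\eps)\,nJ(A)\ge(1-\eps)^2\,n\I(A).
\]
Choose $\delta$ with $4k\delta\le\eps$ and $2k\delta\le\eps\I(A)$. By
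\eqref{circuit}, the capacity of $C$ is at least
$((1-\eps)^3-\eps)\,n\I(A)\ge(1-4\eps)\,n\I(A)$.
\end{proof}

\section{Final proofs}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
For each $\delta>0$, Lemma \ref{unif}(i) shows that almost surely $G_n(\delta)$
holds for all large $n$. Propositions \ref{up} and \ref{low}, applied along a
sequence $\eps\to0$, give the first limit.

The second statement is the first one rewritten, as in \cite{Garet}. On the
right-hand side we use the standard identity \cite[Proposition 14.3]{Cerf}
\[
\sup\Bigl\{\int_S\Divc f\,d\lambda^2;\ f\in C_c^1(\R^2,\W)\Bigr\}
=\int_{\partial^*S}\mu(\nu_S(x))\,d\mathcal H^1(x),
\]
which holds for every set $S$ of finite perimeter.

On the left-hand side we check that the maximal flow equals $\mincut(nA,\infty)$.
Let $j\in\Capflow(nA,\infty)$, and let $C$ and $U$ be as in Section \ref{lower}.
The value of $j$ is $\sum_{x\in nA\cap\Z^2}\Div j(x)=\sum_{x\in U}\Div j(x)$. This
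is the flux of $j$ out of $U$, so it is at most the capacity of $C$.

Conversely, take a large box around $nA$. The Ford--Fulkerson theorem \cite{FF}
gives a flow from $nA$ to the boundary of the box, within the capacities, whose
value is the capacity of a set of bonds separating the two. This set is a cutset,
so the value is at least $\mincut(nA,\infty)$. Let the box grow. By compactness of
$\prod_e[-t_e,t_e]$, a subsequence of these flows converges bond by bond. The limit
belongs to $\Capflow(nA,\infty)$, and its value is at least $\mincut(nA,\infty)$.
\end{proof}

The infimum defining $\mincut(nA,\infty)$ is almost surely a minimum. Indeed,
\eqref{circuit} and (b), applied around each point of $nA\cap\Z^2$, bound the
diameters of the components of $U$ in terms of the capacity of $C$. So only
finitely many sets $U$ compete.

\begin{proof}[Proof of Theorem \ref{expo}]
By Propositions \ref{up} and \ref{low}, there is $\delta>0$ such that, for large
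$n$, the event in question is disjoint from $G_n(\delta)$. Its probability is
therefore at most $\sum_{r\ge n}\P(\Delta(r)>\delta r)$, which decays exponentially
in $n$ by Lemma \ref{unif}(ii). Increasing $C_1$ takes care of the remaining
values of $n$.
\end{proof}

\section{Perspectives}\label{persp}

In the proof of Theorem \ref{main}, the law of the capacities enters only through
ergodicity, the shape theorem and the symmetry of $\mu$. The same proof therefore
applies to any stationary ergodic capacities for which \eqref{shape} holds with a
norm $\mu$; see Boivin \cite{Boivin} for shape theorems in that setting. The limit
of $\mincut(nA,\infty)/n$ is then the $\mu$-length of $\partial A$.

Garet conjectured the analogue of his theorem in dimension three and higher, and
Dembin \cite{Dembin} proved it by methods of geometric measure theory. The present
argument does not reach that case, for two reasons. Cutsets are no longer curves,
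and the approximation \eqref{zon} fails for general norms on $\R^3$.

\begin{thebibliography}{99}

\bibitem{AH} D. Ahlberg and C. Hoffman, Random coalescing geodesics in
first-passage percolation, arXiv:1609.02447.

\bibitem{BLPR} M. Biskup, O. Louidor, E. B. Procaccia and R. Rosenthal,
Isoperimetry in two-dimensional percolation, \emph{Comm. Pure Appl. Math.}
\textbf{68} (2015), 1483--1531.

\bibitem{Boivin} D. Boivin, First passage percolation: the stationary case,
\emph{Probab. Theory Related Fields} \textbf{86} (1990), 491--499.

\bibitem{BP} A. Braides and A. Piatnitski, Homogenization of surface and length
energies for spin systems, \emph{J. Funct. Anal.} \textbf{264} (2013), 1296--1328.

\bibitem{Cerf} R. Cerf, \emph{The Wulff Crystal in Ising and Percolation Models},
Lecture Notes in Math. \textbf{1878}, Springer, 2006.

\bibitem{CD} J. T. Cox and R. Durrett, Some limit theorems for percolation
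processes with necessary and sufficient conditions, \emph{Ann. Probab.}
\textbf{9} (1981), 583--603.

\bibitem{Dembin} B. Dembin, The maximal flow from a compact convex subset to
infinity in first passage percolation on $\Z^d$, \emph{Ann. Probab.} \textbf{48}
(2020), 622--645.

\bibitem{FF} L. R. Ford and D. R. Fulkerson, Maximal flow through a network,
\emph{Canad. J. Math.} \textbf{8} (1956), 399--404.

\bibitem{Garet} O. Garet, Capacitive flows on a 2D random net, \emph{Ann. Appl.
Probab.} \textbf{19} (2009), 641--660.

\bibitem{Grimmett} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{GK} G. Grimmett and H. Kesten, First-passage percolation, network flows
and electrical resistances, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{66} (1984),
335--366.

\bibitem{Kesten} H. Kesten, Aspects of first passage percolation, in
\emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV}, Lecture Notes in
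Math. \textbf{1180}, Springer, 1986, 125--264.

\bibitem{Krengel} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.

\bibitem{RT} R. Rossignol and M. Th\'eret, Law of large numbers for the maximal
flow through tilted cylinders in two-dimensional first passage percolation,
\emph{Stochastic Process. Appl.} \textbf{120} (2010), 873--900.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski
Theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{Tal} M. Talagrand, Concentration of measure and isoperimetric
inequalities in product spaces, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}
\textbf{81} (1995), 73--205.

\end{thebibliography}

\end{document}
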